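# Kink Resolution for the Negative Order KdV Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the negative order KdV equation $v_t=2uu_x$, $u_{xx}+vu=0$ under the boundary condition $u^2\to1$ of its kink waves. We prove that every finite energy initial datum generates a unique global solution, which resolves as $t\to\pm\infty$ into as many kinks as $u$ has zeros. No smallness, weighted decay or spectral genericity is assumed. The kink positions converge, and their phase shifts, including the part caused by radiation, are given by a closed formula. We also obtain a determinant representation of all finite energy solutions and prove that the regular $N$-kink solutions are stable for all time. The proofs combine the Darboux transformation with a Hardy space argument for the Jost solutions.

**Table of Contents**

1. Introduction
2. Finite energy solutions and their Lax pair
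3. Solutions without zeros
4. Jost solutions and their long-time behavior
5. Darboux transformation and global solutions
6. Kink waves and their interaction with radiation

## 1. Introduction

The negative order KdV (NKdV) equation
$$v_t=w_x,\qquad w_{xxx}+4vw_x+2v_xw=0\tag{1.1}$$
arose in Verosky's work [25] on inverse powers of the KdV recursion operator. Its reduction $w=u^2$, due to Lou [16], is the NKdV-1 equation
$$v_t=2uu_x,\qquad u_{xx}+vu=0.\tag{1.2}$$
Fuchssteiner [8] and Hone [11] connected (1.1) with the Camassa–Holm equation. Qiao and Li [21] classified the traveling waves of (1.2), among which is the kink
$$u=\tanh\Big(\kappa x-\frac t{2\kappa}+\gamma\Big),\qquad v=2\kappa^2\operatorname{sech}^2\Big(\kappa x-\frac t{2\kappa}+\gamma\Big).$$

Qiao and Fan [20] developed the Darboux transformation and bilinear theory of these equations. They constructed multi-soliton, kink, and one- and two-periodic solutions, and computed the phase shifts in the collision of a regular kink with a singular one. Later J. Chen [4] obtained quasi-periodic solutions of the NKdV hierarchy. Urazboev, Baltaeva and Ismoilov [24] derived the evolution of the scattering data of rapidly decreasing solutions. We know of no earlier theorem on the stability of the kinks, or on the long-time behavior of a general solution with their boundary condition.

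For neighboring equations more is known. Where $u\ne0$, the function $\log|u|$ solves the sinh-Gordon equation in light-cone coordinates. Kinks thus correspond to singular solutions of the kind studied by inverse scattering in [1, 19]. For the sine-Gordon equation, well-posedness in light-cone coordinates under a zero mean constraint is proved in [18], and soliton resolution in weighted spaces in [3]. Phase shifts produced by radiation are classical for rapidly decreasing data [10, 27]. Without such decay they need not be finite: Rybkin [22] exhibits square integrable KdV data whose leading soliton drifts logarithmically.

Our aim is to extend the collision analysis of [20] from one explicit solution to all finite energy solutions of (1.2). Let
$$u_x\in L^2,\qquad u^2-1\in L^2,\qquad v\in H^{-1},\qquad u(+\infty)=1$$
at $t=0$, and let $u$ have $N$ zeros. We show that the solution is global and that $-\partial_x^2-v$ has exactly $N$ negative eigenvalues $-\kappa_j^2$, with $0<\kappa_1<\dots<\kappa_N$. Our main result (Theorem 5) is that, uniformly in $x$,
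$$u(x,t)-\prod_{j=1}^N\tanh\Big(\kappa_jx-\frac t{2\kappa_j}+\gamma_j\pm\Lambda_j\Big)\longrightarrow0,\qquad t\to\pm\infty,\tag{1.3}$$
where
$$\Lambda_j=\frac12\sum_{l\ne j}\operatorname{sgn}(l-j)\ln\Big|\frac{\kappa_l-\kappa_j}{\kappa_l+\kappa_j}\Big|-\frac{\kappa_j}{\pi}\int_0^\infty\operatorname{sgn}(k-\kappa_j)\,\frac{\ln|T(k)|}{k^2+\kappa_j^2}\,dk.\tag{1.4}$$
Here $\gamma_j$ is given by a norming constant of the initial data and $T$ is their transmission coefficient. The kinks never outrun the radiation, whose group velocities fill $(0,\infty)$, and yet their positions converge for all data in this class.

Several of our tools are borrowed. Adding and removing eigenvalues is due to Crum [5] and Deift and Trubowitz [6], and its use for stability follows [2, 17]. The key step, Theorem 1, adapts the Hardy space duality argument of Volberg and Yuditskii [26] (see also [15]) to a phase that depends on both $x$ and $t$.

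In section 2 we fix the phase space and the Lax pair. Section 3 is an auxiliary treatment of solutions without zeros by standard methods. In section 4 we find the long-time limits of their Jost solutions. In section 5 we show that every finite energy solution is a Darboux transform of one without zeros, and deduce global well-posedness. Section 6 proves kink resolution and stability.

## 2. Finite energy solutions and their Lax pair

### 2.1. The phase space

Let $v\in H^{-1}(\mathbb R)$ be real, and write $v=p_x$ with $p\in L^2_{\rm loc}$. A function $\psi\in H^1_{\rm loc}$ solves
$$\psi_{xx}+v\psi=\lambda\psi\tag{2.1}$$
exactly when $\psi$ and $z=\psi_x+p\psi$ solve
$$\psi_x=z-p\psi,\qquad z_x=(\lambda-p^2)\psi+pz.$$
The coefficients are locally integrable, so solutions depend continuously in $H^1_{\rm loc}$ on $v$, $\lambda$ and the initial values. Since $(\psi e^{\int p})_x=ze^{\int p}$, a nontrivial real solution has isolated zeros and changes sign at each. If $f,g$ solve (2.1) with parameters $\mu,\lambda$, then
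$$W(f,g)=fg_x-f_xg\qquad\text{satisfies}\qquad W_x=(\lambda-\mu)fg.$$

We use the following standard facts [12, 13]. The operator $L=-\partial_x^2-v$ is self-adjoint with form domain $H^1$ and essential spectrum $[0,\infty)$. If $L$ is not nonnegative, the bottom of its spectrum is a simple eigenvalue with a positive eigenfunction. This eigenvalue and the normalized eigenfunction, as an element of $H^1$, depend smoothly on $v\in H^{-1}$.

**Definition 1.** The phase space $X$ consists of the real pairs $(u,v)$ with
$$u_x\in L^2,\quad u^2-1\in L^2,\quad u(+\infty)=1,\quad v\in H^{-1},\quad u_{xx}+vu=0.$$
Convergence in $X$ means $\|u_n-u\|_{H^1}+\|v_n-v\|_{H^{-1}}\to0$. We write $X_N$ for the set where $u$ has $N$ zeros. A *solution* of (1.2) is a continuous curve in $X$ satisfying $v_t=2uu_x$ in distributions.

Since $|u|\to1$ at both ends, $X$ is the union of the $X_N$. Each $X_N$ is open. Indeed, if $(u_n,v_n)\to(u,v)$, we may choose $p_n\to p$ in $L^2_{\rm loc}$, and then $z_n\to z$ locally uniformly. Near a zero of $u$ the function $u_ne^{\int p_n}$ is therefore strictly monotone for large $n$.

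Hence $N$ is constant along a solution. The equation also shows that $v$ is $C^1$ in $t$ with values in $H^{-1}$.

### 2.2. Lax pair and Darboux transformation

Given a solution $(u,v)$ and $\lambda\neq0$, a *Lax solution* is a function $\psi$, continuous in $t$ with values in $H^1_{\rm loc}$, that satisfies (2.1) and
$$\psi_t=-\frac1{2\lambda}\,u\,W(u,\psi).\tag{2.2}$$
It is then $C^1$ in $t$ with values in $H^1_{\rm loc}$. From $W(u,\psi)_x=\lambda u\psi$ we obtain, for every solution of (2.1),
$$(\partial_x^2+v-\lambda)\big(uW(u,\psi)\big)=4\lambda uu_x\psi.\tag{2.3}$$

The next proposition is the Darboux transformation of [20], checked at the present regularity.

**Proposition 1.** Let $(u,v)\in X$ and $\kappa>0$, and let $f>0$ solve (2.1) with $\lambda=\kappa^2$. Put
$$\sigma=f_x/f,\qquad D=\partial_x-\sigma,\qquad \tilde u=-Du/\kappa,\qquad\tilde v=v+2\sigma_x.$$
Then $D$ maps solutions of (2.1) for $v$ to solutions for $\tilde v$, and
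$$v=\kappa^2-\sigma^2-\sigma_x,\quad\tilde v=\kappa^2-\sigma^2+\sigma_x,\quad u_x=\sigma u-\kappa\tilde u,\quad\tilde u_x=\kappa u-\sigma\tilde u.\tag{2.4}$$
If $(u,v)$ is a solution and $f,g$ are Lax solutions, then $\tilde v_t=2\tilde u\tilde u_x$, and $Dg$ and $1/f$ are Lax solutions for $(\tilde u,\tilde v)$.

*Proof.* We have $Dg=W(f,g)/f\in H^1_{\rm loc}$, together with
$$\partial_x^2+v-\kappa^2=(\partial_x+\sigma)D,\qquad\partial_x^2+\tilde v-\kappa^2=D(\partial_x+\sigma).$$
This gives the first assertions and shows that $1/f$ solves (2.1) for $\tilde v$ with $\lambda=\kappa^2$.

By (2.4), $(u\tilde u)_x=\kappa(u^2-\tilde u^2)$. Equation (2.2) for $f$ reads $(\ln f)_t=-u\tilde u/(2\kappa)$. Hence $\sigma_t=(\tilde u^2-u^2)/2$ and $\tilde v_t=(\tilde u^2)_x$. Since $W(\tilde u,1/f)=-\kappa u/f$, the function $1/f$ satisfies the transformed equation (2.2).

Finally, if $g$ has parameter $\lambda$, then
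$$(Dg)_t=\frac{\kappa\tilde u}{2\lambda}W(u,g)-\frac12\tilde u^2g,\qquad W(\tilde u,Dg)=\lambda\tilde ug-\kappa W(u,g).$$
These two identities give the transformed equation (2.2) for $Dg$. $\square$

## 3. Solutions without zeros

The map $\phi\mapsto(e^\phi,-\phi_{xx}-\phi_x^2)$ is a homeomorphism from the real space $H^1$ onto $X_0$.

**Proposition 2.** A continuous curve in $X_0$ solves (1.2) if and only if
$$\phi_{xt}=-\sinh2\phi.\tag{3.1}$$

*Proof.* If (3.1) holds, then $v_t=(\sinh2\phi)_x+2\phi_x\sinh2\phi=(e^{2\phi})_x$.

Conversely, let $u'=u(t+h)$, $u=u(t)$ and $\Omega=\int_t^{t+h}(u(s)^2-1)\,ds\in H^1$. The function $Z=W(u,u')\in L^2$ satisfies $Z_x=-uu'\Omega_x\in L^2$. Therefore
$$Z=-uu'\Omega+\int_{-\infty}^x(uu')_y\,\Omega\,dy.$$
As $h\to0$, uniformly in $x$,
$$Z/h\to-u^2(u^2-1)+\tfrac12(u^2-1)^2=\tfrac12(1-u^4).$$
Since $Z=uu'\,(\phi_x(t+h)-\phi_x(t))$, this is (3.1). $\square$

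**Proposition 3.** For each $\phi_0\in H^1$, equation (3.1) has a unique solution $\phi\in C(\mathbb R;H^1)$ with $\phi(0)=\phi_0$, and uniqueness holds on every time interval. The integrals
$$\int\phi_x^2\,dx,\qquad\int\sinh^2\phi\,dx\tag{3.2}$$
are conserved, and $(\phi_0,t)\mapsto\phi(t)$ is continuous into $H^1$.

*Proof. Uniqueness.* We prove it among solutions that are bounded and weakly continuous in $H^1$. The difference $\delta$ of two such solutions with the same data satisfies $\delta_{xt}+2\delta=G$. Here $\|G\|_{L^1}\le C\|\delta\|_{L^\infty}$, because $\sinh2\phi-2\phi$ has derivative $O(\phi^2)$.

Let $\Pi_\epsilon$ be the Fourier projection onto $\epsilon<|\xi|<1/\epsilon$. Solving the ordinary differential equation for $\hat\delta(\xi,\cdot)$ gives
$$\Pi_\epsilon\delta(t)=\int_0^tK_\epsilon(\cdot,t-s)*G(s)\,ds,\qquad K_\epsilon(x,\tau)=\frac1\pi\int_\epsilon^{1/\epsilon}\sin\Big(x\xi+\frac{2\tau}\xi\Big)\frac{d\xi}\xi.$$
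For $x\tau\ne0$, the substitution $\xi=|2\tau/x|^{1/2}e^y$ turns the integrand into $\pm\sin(A\cosh y)$ or $\pm\sin(A\sinh y)$ with $A>0$. The sets $|y|\le1$ and $A\cosh y\le1$ each contribute at most $2$ to the integral. On the remaining intervals the derivative of the phase is monotone and at least $\tanh1$ in modulus.

Thus $|K_\epsilon|$ is bounded by an absolute constant. Letting $\epsilon\to0$ gives $\|\delta(t)\|_{L^\infty}\le C\big|\int_0^t\|\delta\|_{L^\infty}ds\big|$, so $\delta=0$.

*Existence.* First let $\phi_0\in C_c^\infty$. Choose a smooth function $V(\phi)\ge\phi^2$ that equals $\sinh^2\phi$ on a large interval and has $V''$ bounded. Picard iteration gives a smooth solution of
$$\phi(x,t)=\phi_0(x)-\int_0^t\!\int_{-\infty}^xV'(\phi)\,dy\,ds,\qquad t\ge0,$$
which vanishes to the left of the support of $\phi_0$. It satisfies
$$(\tfrac12\phi_x^2)_t+V(\phi)_x=0,\qquad V(\phi)_t+(\tfrac12\phi_t^2)_x=0.$$
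Integrating over $(-\infty,x]\times[0,t]$ shows that $\int\phi_x^2$ and $\int V(\phi)$ never exceed their initial values. It also gives $\int_0^\infty\phi_t(x,t)^2dt\le2\int V(\phi_0)$ for every $x$.

In particular $\|\phi\|_{L^\infty}$ is bounded in terms of $\|\phi_0\|_{H^1}$. If the interval above is large enough, $\phi$ therefore solves (3.1). It is $\frac12$-Hölder in $(x,t)$ with a constant controlled by $\|\phi_0\|_{H^1}$.

Approximation and the Arzelà–Ascoli theorem now give, for every $\phi_0\in H^1$, a weakly continuous solution with the same bounds. The symmetry $(x,t)\mapsto(-x,-t)$ handles $t\le0$. Solving backward from any time and using uniqueness turns the two inequalities into the conservation of (3.2).

*Continuity.* Let $\phi_{0,n}\to\phi_0$ in $H^1$ and $t_n\to t$. By the Hölder bound and uniqueness, $\phi_n(t_n)\to\phi(t)$ locally uniformly and weakly in $H^1$. The integrals (3.2) converge, so $\partial_x\phi_n(t_n)$ and $\sinh\phi_n(t_n)$ converge strongly in $L^2$. Hence the convergence is strong in $H^1$. $\square$

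## 4. Jost solutions and their long-time behavior

### 4.1. Construction

Fix a solution $\phi\in C(\mathbb R;H^1)$ of (3.1). With $\lambda=\kappa^2$ and $\chi=(\psi_x-\phi_x\psi)/\kappa$, the Lax pair takes the form
$$Y_x=\begin{pmatrix}\phi_x&\kappa\\ \kappa&-\phi_x\end{pmatrix}Y,\qquad Y_t=-\frac1{2\kappa}\begin{pmatrix}0&e^{2\phi}\\e^{-2\phi}&0\end{pmatrix}Y,\qquad Y=\begin{pmatrix}\psi\\\chi\end{pmatrix}.\tag{4.1}$$
The first matrix is $C^1$ in $t$ with values in $L^2_{\rm loc}$, the second is continuous in $t$ with values in $H^1_{\rm loc}$, and their zero curvature equation is (3.1). Solving first in $t$ at $x=0$ and then in $x$ thus gives a fundamental matrix of (4.1), analytic in $\kappa\ne0$.

For $\operatorname{Re}\kappa>0$ and $q=\phi_x(\cdot,t)$, define $(\alpha_+,\beta_+)$ by
$$\alpha_+(x)=1+\int_{-\infty}^xq\beta_+\,dy,\qquad\beta_+(x)=\int_{-\infty}^xe^{-2\kappa(x-y)}q\alpha_+\,dy.\tag{4.2}$$
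Eliminating $\beta_+$ gives a Volterra equation whose kernel has a majorant of $L^1$ norm at most $\|q\|_{L^2}^2/(2\operatorname{Re}\kappa)$. So there is a unique solution with $\alpha_+$ bounded. It is analytic in $\kappa$, and $\beta_+\in H^1$.

Let $(\alpha_-,\beta_-)(x)$ be the value at $-x$ of the same construction for $\phi(-\cdot,t)$. Since
$$(|\alpha_\pm|^2-|\beta_\pm|^2)_x=\pm4\operatorname{Re}\kappa\,|\beta_\pm|^2,\tag{4.3}$$
we have $|\alpha_\pm|^2\ge1+|\beta_\pm|^2$. In particular $s_\pm=\beta_\pm/\alpha_\pm$ has modulus less than $1$.

The Jost solutions $Y^\pm$ have components
$$\psi^\pm=e^{\pm\theta}(\alpha_\pm+\beta_\pm),\qquad\chi^\pm=\pm e^{\pm\theta}(\alpha_\pm-\beta_\pm),\qquad\theta=\kappa x-\frac t{2\kappa}.$$
They solve the $x$-equation by construction. To see that they solve the $t$-equation, let $Y$ solve (4.1) and equal $Y^+$ at $t=0$. As $x\to-\infty$, $\phi\to0$ uniformly on bounded time intervals. The $t$-equation then gives $e^{-\theta}Y\to(1,1)^T$, which characterizes $Y^+$. The argument for $Y^-$ is the same.

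Both matrices in (4.1) are traceless, so
$$a(\kappa)=\tfrac12(\chi^+\psi^--\psi^+\chi^-)=\alpha_+\alpha_-(1-s_+s_-)\tag{4.4}$$
is independent of $x$ and $t$.

For real $\kappa>0$ define real functions $A_\pm$ and $\rho_\pm\in H^1$ by
$$\psi^\pm=e^{\pm\theta+A_\pm-\rho_\pm},\qquad\chi^\pm=\pm e^{\pm\theta+A_\pm+\rho_\pm}.\tag{4.5}$$
Equations (4.1) and (4.3) give
$$\partial_x\rho_\pm=-\phi_x\mp\kappa\sinh2\rho_\pm,\qquad\partial_xA_\pm=\pm2\kappa\sinh^2\rho_\pm,\qquad A_\pm(\mp\infty)=0.\tag{4.6}$$
We square the first equation and integrate, and we let $x\to\pm\infty$ in (4.4). This yields
$$\|\partial_x\rho_\pm\|_{L^2}^2+\kappa^2\|\sinh2\rho_\pm\|_{L^2}^2=\|\phi_x\|_{L^2}^2,\tag{4.7}$$
$$0\le A_\pm\le\ln a(\kappa)=2\kappa\int\sinh^2\rho_\pm\,dx\le\frac{\|\phi_x\|_{L^2}^2}{2\kappa}.\tag{4.8}$$
Moreover $\rho_\pm\in H^1$ depends continuously on $(\phi,\kappa)$. Indeed, the difference $\delta$ of two solutions of the first equation in (4.6) satisfies $\delta_x\pm2\kappa m\delta=G$ with $1\le m\le C$ and $G$ small in $L^2$. Multiplying by $\delta$ and integrating gives $\|\delta\|_{H^1}\le C\|G\|_{L^2}$.

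### 4.2. Boundary values

For $\kappa>0$ let
$$d\omega_\kappa=\frac{\kappa\,dk}{\pi(k^2+\kappa^2)}$$
be the harmonic measure of the right half-plane on the line $\{ik\}$. Let $\mathcal H^2\subset L^2(\omega_\kappa)$ be the conformal image of the Hardy space of the disk, and let $\mathcal H_0^2$ be the subspace of functions vanishing at $\kappa$.

We use two facts from [9]. A zero-free analytic function with positive real part is outer. A quotient of a bounded analytic function by an outer function belongs to $\mathcal H^2$ if its boundary values are in $L^2(\omega_\kappa)$.

The following result is known [7, 23]. We include its short proof.

**Proposition 4.** For fixed $(x,t)$, the functions $\alpha_\pm$ are outer, and $|\alpha_\pm|^2-|\beta_\pm|^2=1$ almost everywhere on the imaginary axis.

*Proof.* We treat the sign $+$ and drop it from the notation. Put $J(s)=-\frac12\ln(1-|s|^2)$. Since $(\ln\alpha)_x=qs$, the function $\ln(\alpha(x)/\alpha(-r))$ is bounded in $\operatorname{Re}\kappa>0$ by $\|q\|_{L^1(-r,x)}$.

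Replace $q$ by its restriction to $(-r,x)$. The resulting $\alpha_r,\beta_r$ are entire and satisfy $|\alpha_r|^2-|\beta_r|^2=1$ on the axis. So $\ln|\alpha_r|$ is the Poisson integral of $J(s_r)$.

As $r\to\infty$, $\alpha_r\to\alpha$ and $s_r\to s$ in the half-plane. The boundary values of $s_r$ then converge weakly. Since $J$ is convex, the Poisson integral of $J(s)$ is at most $\ln|\alpha|$.

Conversely, transport from $-r$ to $x$ preserves $|\alpha|^2-|\beta|^2$ for imaginary $\kappa$. On the axis this gives $J(s(x))\ge\ln|\alpha(x)/\alpha(-r)|$. Taking Poisson integrals and letting $r\to\infty$ gives the reverse inequality.

Thus $\ln|\alpha|$ is the Poisson integral of $J(s)$, which proves both claims. $\square$

By (4.4), $a$ is outer, so
$$\ln a(\kappa)=\int\ln|a(ik)|\,d\omega_\kappa.\tag{4.9}$$

For $\kappa=ik$, the system (4.1) is invariant under $Y\mapsto Y^*=(\bar\psi,-\bar\chi)^T$. The boundary values of $Y^\pm$ solve (4.1), because the fundamental matrix is analytic for $\kappa\neq0$. By Proposition 4, $\operatorname{Re}(\psi^\pm\overline{\chi^\pm})=\pm1$. Expanding $Y^+$ in the basis $(Y^-)^*,Y^-$ therefore gives
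$$Y^+=a\,(Y^-)^*+b\,Y^-,\qquad|a|^2-|b|^2=1,$$
with $b=b(k)$ independent of $x$ and $t$.

Put $P_\pm=\alpha_\pm+\beta_\pm$, $R_-=b/a$ and $R_+=-\bar b/a$. Then
$$\frac{P_+}a=\overline{P_-}+R_-e^{-2\theta}P_-,\qquad\frac{P_-}a=\overline{P_+}+R_+e^{2\theta}P_+,\qquad1-|R_\pm|^2=|a|^{-2},\tag{4.10}$$
where $\theta=i(kx+t/(2k))$.

### 4.3. Long-time limits

Let $t_n\to+\infty$ and $x_n/t_n\to c\in[-\infty,\infty]$, and write $\theta_n$ for $\theta$ at $(x_n,t_n)$. Put $k_c=(2c)^{-1/2}$ for $0<c<\infty$, $k_c=\infty$ for $c\le0$, and $k_c=0$ for $c=\infty$. Define
$$S_-=\{|k|<k_c\},\qquad S_+=\{|k|>k_c\}.$$

**Proposition 5.** Fix $\kappa>0$.

(i) If $h\in L^1(\omega_\kappa)$, then $\int he^{\pm2\theta_n}d\omega_\kappa\to0$.

(ii) If $h\in L^2(\omega_\kappa)$ vanishes outside $S_\pm$, then the distance from $he^{\mp2\theta_n}$ to $\mathcal H_0^2$ tends to zero.

*Proof.* By density we may take $h$ smooth, with compact support avoiding $0$ and $\pm k_c$. On this support, for large $n$, the derivative $2x_n-t_n/k^2$ of $2kx_n+t_n/k$ has modulus at least $\delta t_n$ for some $\delta>0$. The second derivative is $O(t_n)$. One integration by parts proves (i).

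The space $\mathcal H_0^2$ consists of the functions $(ik-\kappa)\int_0^\infty e^{-iky}g(y)\,dy$ with $g\in L^2(0,\infty)$. The squared distance in (ii) is therefore a constant times $\int_{-\infty}^0|g_n|^2dy$, where
$$g_n(y)=\int\frac{h(k)}{ik-\kappa}\exp i\Big(ky\mp2kx_n\mp\frac{t_n}k\Big)\,dk.$$
For $y\le0$ and $k$ in the support of $h$, the derivative of this phase is at most $-(|y|+\delta t_n)$. Hence $|g_n(y)|\le C/(|y|+t_n)$, and (ii) follows. $\square$

**Theorem 1.** For every $\kappa>0$, along the sequence $(x_n,t_n)$,
$$\rho_+-\rho_-\to0,\qquad A_+-A_-\to\int\operatorname{sgn}(|k|-k_c)\ln|a(ik)|\,d\omega_\kappa.\tag{4.11}$$
If instead $t_n\to-\infty$ and $x_n/t_n\to c$, the same holds with the opposite sign in the second limit.

*Proof.* Write $\omega=\omega_\kappa$, and let $I$ be the integral in (4.11). All Jost functions are evaluated at $(x_n,t_n)$.

Since $|R_-|\le1$, the expression
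$$Q_n(F,F')=\int\operatorname{Re}\big(F\overline{F'}+R_-e^{-2\theta_n}FF'\big)\,d\omega$$
is a real symmetric bilinear form whose integrand is nonnegative on the diagonal. By (4.10),
$$Q_n(F,P_-)=\int\operatorname{Re}(FP_+/a)\,d\omega.$$

*Step 1: two evaluations of $Q_n$.* The function $P_+P_-/a$ has positive real part in the half-plane, because
$$\frac a{P_+P_-}=\frac12\Big(\frac{1-s_+}{1+s_+}+\frac{1-s_-}{1+s_-}\Big).$$
A positive harmonic function dominates the Poisson integral of its boundary values. Therefore
$$Q_n(P_-,P_-)\le(P_+P_-/a)(\kappa).$$
Also, (4.10) gives $|P_+/a|^2\le2\operatorname{Re}(P_+P_-/a)$ on the axis. Since $a$ and $\alpha_+$ are outer and $P_+=\alpha_+(1+s_+)$, it follows that $P_+/a\in\mathcal H^2$.

Hence, for $F\in\mathcal H^2$ with $F(\kappa)>0$, we have $Q_n(F,P_-)=(FP_+/a)(\kappa)$. The Cauchy–Schwarz inequality now yields
$$F(\kappa)^2\,\frac{P_+(\kappa)}{P_-(\kappa)}\le a(\kappa)\,Q_n(F,F).\tag{4.12}$$

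*Step 2: a test function.* For $K>1$, let $G$ be the bounded outer function with $G(\kappa)>0$ whose modulus is $\min(|a|,K)$ on $S_-$ and $1$ elsewhere. Put $h=-\overline{R_-G}\,\mathbf 1_{S_-}$.

Let $F_n$ be the sum of $G$ and the orthogonal projection of $he^{2\theta_n}$ onto $\mathcal H_0^2$. Then $F_n(\kappa)=G(\kappa)$. By Proposition 5(ii),
$$F_n=G+he^{2\theta_n}+o(1)\quad\text{in }L^2(\omega).$$
Expanding $Q_n(F_n,F_n)$ and removing the oscillating terms by Proposition 5(i), we obtain
$$Q_n(F_n,F_n)\to\int\big(|G|^2+|h|^2+2\operatorname{Re}(R_-Gh)\big)d\omega=\int|G|^2\big(1-|R_-|^2\mathbf 1_{S_-}\big)d\omega\le1.$$
The last inequality follows from (4.10). Inserting $F_n$ in (4.12), using (4.9) and letting $K\to\infty$ gives
$$\limsup_n\ln\frac{P_+(\kappa)}{P_-(\kappa)}\le\int\ln|a|\,d\omega-2\int_{S_-}\ln|a|\,d\omega=I.$$

*Step 3: duality.* Repeat Steps 1 and 2 with the second relation in (4.10). This interchanges $P_+$ and $P_-$ and replaces $R_-,S_-,\theta_n$ by $R_+,S_+,-\theta_n$. The result is $\limsup_n\ln(P_-/P_+)(\kappa)\le-I$. Consequently
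$$\ln(P_+/P_-)(\kappa)=A_+-A_--(\rho_+-\rho_-)\to I.$$
The function $-\phi$ also solves (3.1). It has the same $a$ and $A_\pm$, and the opposite $\rho_\pm$. So $A_+-A_-+(\rho_+-\rho_-)\to I$ as well, and (4.11) follows.

The symmetry $\phi(x,t)\mapsto\phi(-x,-t)$ interchanges the two Jost solutions and gives the statement for negative time. $\square$

Fix $\zeta\in C_c^\infty$ equal to $1$ on $[-1,1]$, and define the uniformly local norms
$$\|f\|_{s,\rm ul}=\sup_y\|\zeta(\cdot-y)f\|_{H^s}.$$
For $s=1$ this norm controls the supremum norm.

**Theorem 2.** For every $\kappa>0$, $\ \|\phi(t)\|_{1,\rm ul}+\|\rho_\pm(t)\|_{1,\rm ul}\to0$ as $|t|\to\infty$.

*Proof.* Every sequence $(x_n,t_n)$ with $|t_n|\to\infty$ has a subsequence to which Theorem 1 applies. So $\rho_+-\rho_-\to0$ uniformly in $x$.

By (4.6), the derivative of this difference is
$$-2\kappa\sinh(\rho_++\rho_-)\cosh(\rho_+-\rho_-).$$
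By (4.7) this derivative is bounded in $H^1$, hence equicontinuous, so it also tends to zero uniformly. Thus $\rho_\pm\to0$ uniformly.

The function $g=\phi+\rho_+$ is bounded in $L^2$, and $g_x=-\kappa\sinh2\rho_+\to0$ uniformly. The inequality $\|g\|_{L^\infty}^3\le C\|g\|_{L^2}^2\|g_x\|_{L^\infty}$ now gives $\phi\to0$ uniformly.

For the derivatives we use $a(\kappa)$ at large $\kappa$, in the spirit of [14]. By (4.7) and (4.8),
$$\|\partial_x\rho_+\|_{L^2}^2\le\|\phi_x\|_{L^2}^2-2\kappa\ln a(\kappa)=:\epsilon(\kappa),$$
and $\epsilon(\kappa)$ is independent of $t$.

At $t=0$, (4.7) shows that as $\kappa\to\infty$ we have $\rho_+\to0$ in $L^2\cap L^\infty$ and $\partial_x\rho_+\rightharpoonup0$. Hence $\kappa\sinh2\rho_+\rightharpoonup-\phi_x$. It follows that
$$\liminf_{\kappa\to\infty}2\kappa\ln a(\kappa)=\liminf_{\kappa\to\infty}\kappa^2\|\sinh2\rho_+\|_{L^2}^2\ge\|\phi_x\|_{L^2}^2,$$
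so $\epsilon(\kappa)\to0$.

Finally, (4.6) gives $\limsup_{|t|\to\infty}\|\phi_x\|_{0,\rm ul}\le C\epsilon(\kappa)^{1/2}$ for every $\kappa$. This limit is therefore zero, and (4.6) then gives the claim for $\partial_x\rho_\pm$. $\square$

## 5. Darboux transformation and global solutions

### 5.1. Adding and removing a kink

Let $(u,v)\in X$ and $\kappa>0$. Near either end of the line, $\ln|u|$ agrees with some $\phi\in H^1$. This function can be chosen to depend continuously on $(u,v)$ in a neighborhood of a given point of $X$. The static constructions of section 4.1 therefore give solutions $F^\pm$ of (2.1), with $\lambda=\kappa^2$, such that
$$e^{\mp\kappa x}F^\pm\to1\qquad(x\to\mp\infty).$$
They depend continuously in $H^1_{\rm loc}$ on $(u,v,\kappa)$.

Let $f>0$ be any solution with $\lambda=\kappa^2$. Near $+\infty$ we can write $f=c_+\psi^++c_-\psi^-$, where
$$\psi^\pm_x/\psi^\pm=\phi_x\pm\kappa e^{2\rho_\pm},\qquad\psi^-/\psi^+=O(e^{-2\kappa x}).$$
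There are two cases.

- If $c_+\ne0$, we call $f$ *growing*. Then $f_x/f-\psi_x^+/\psi^+=O(e^{-2\kappa x})$, so $f_x/f-\kappa\in L^2$ near $+\infty$.
- If $c_+=0$, we call $f$ *decaying*. Then $f_x/f+\kappa\in L^2$ near $+\infty$.

Within each case, these $L^2$ tails depend continuously on $(u,v,\kappa)$ and on $f\in H^1_{\rm loc}$, by the continuity of $\rho_\pm$. The same description holds at $-\infty$ with the signs reversed.

**Proposition 6.** Suppose $\sigma-\kappa\operatorname{sgn}x\in L^2$, and let $(u,v)$ and $(\tilde u,\tilde v)$ be related by (2.4). Then $(u,v)\in X_{N-1}$ if and only if $(\tilde u,\tilde v)\in X_N$. Each pair depends continuously on the other, on $\kappa$, and on $\sigma-\kappa\operatorname{sgn}x\in L^2$. Moreover,
$$-\kappa^2<\inf\operatorname{spec}L,\qquad\operatorname{spec}\tilde L=\operatorname{spec}L\cup\{-\kappa^2\}.$$

*Proof.* By (2.4), both potentials belong to $H^{-1}$. Suppose $(u,v)\in X$. The formula $\kappa\tilde u=\sigma u-u_x$ shows that $\tilde u-1\in L^2(\mathbb R_+)$ and $\tilde u+u(-\infty)\in L^2(\mathbb R_-)$.

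Then $\tilde u_x=\kappa u-\sigma\tilde u\in L^1+L^2$, so $\tilde u$ is bounded. The same formula now gives $\tilde u_x\in L^2$. The converse is symmetric, and continuity follows by applying these estimates to differences.

Put $f=\exp\int_0^x\sigma$, which grows exponentially at both ends. By (2.4),
$$(u/f)_x=-\kappa\tilde u/f,\qquad(f\tilde u)_x=\kappa fu.$$
Since $u/f$ vanishes at $\pm\infty$, Rolle's theorem and the first identity show that $\tilde u$ has at least one more zero than $u$. The second identity shows that it has at most one more.

Finally, $L+\kappa^2=D^*D$ and $\tilde L+\kappa^2=DD^*$ have the same nonzero spectrum. In $L^2$, the kernel of $D$ is trivial and the kernel of $D^*$ is spanned by $1/f$. Since $-\kappa^2$ is not in the essential spectrum, the spectral claims follow. $\square$

**Theorem 3.** There is a homeomorphism
$$X_N\to H^1\times\{0<\kappa_1<\dots<\kappa_N\}\times\mathbb R^N,\qquad(u,v)\mapsto(\phi,\boldsymbol\kappa,\boldsymbol\gamma).$$
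Its inverse applies $N$ Darboux transformations to $(e^\phi,-\phi_{xx}-\phi_x^2)$. The $j$-th transformation uses
$$f_j=e^{\gamma_j}F^++e^{-\gamma_j}F^-\quad\text{at }\kappa=\kappa_j,\tag{5.1}$$
where $F^\pm$ belong to the preceding potential. The negative spectrum of $L$ is $\{-\kappa_1^2,\dots,-\kappa_N^2\}$. The solutions $F^\pm$ of the final potential $v$ satisfy
$$\frac{W(F^-,F^+)}{2\kappa}=a(\kappa)\prod_{j=1}^N\frac{\kappa-\kappa_j}{\kappa+\kappa_j},\qquad F^+=(-1)^{N-j}e^{-2\gamma_j}F^-\ \text{ at }\kappa=\kappa_j.\tag{5.2}$$

*Proof.* We use induction on $N$. For $N=0$ we have $L=(\partial_x-\phi_x)^*(\partial_x-\phi_x)\ge0$, and (5.2) is (4.4).

*Adding a kink.* Let $(u,v)\in X_{N-1}$ and $-\kappa_N^2<\inf\operatorname{spec}L$. At $\kappa=\kappa_N$ the solutions $F^\pm$ are independent. They are also positive: cutting one of them off at a zero would give a null vector of the form of $L+\kappa_N^2$.

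Thus the functions (5.1) are, up to a factor, exactly the positive solutions that grow at both ends. Proposition 6 and the description of tails show that they produce elements of $X_N$, continuously in $(u,v,\kappa_N,\gamma_N)$.

*Removing a kink.* Let $(\tilde u,\tilde v)\in X_N$ with $N\ge1$, and let $\xi$ be the last zero of $\tilde u$. Put
$$h_r=\tilde u\,\zeta((x-\xi)/r)\,\mathbf 1_{x>\xi}.$$
The quadratic form $\mathfrak q$ of $\tilde L$ satisfies
$$\mathfrak q(h_r,h_r)=\int_\xi^\infty\tilde u^2\,\big[\partial_x\zeta((x-\xi)/r)\big]^2dx=O(1/r).$$
For a fixed test function $g$ with $g(\xi)=1$ and all large $r$, we have $\mathfrak q(h_r,g)=-z(\xi)\neq0$, where $z=\tilde u_x+\tilde p\tilde u$ as in section 2.1. By the Cauchy–Schwarz inequality, $\mathfrak q$ cannot be nonnegative.

So $\tilde L$ has a positive ground state $\tilde f$, with eigenvalue $-\kappa_N^2$, and it decays at both ends. Proposition 6 with $\sigma=-\tilde f_x/\tilde f$ gives $(u,v)\in X_{N-1}$. For this pair $1/\tilde f$ is a positive solution growing at both ends, which determines $\gamma_N$. All these data depend continuously on $(\tilde u,\tilde v)$, and the two constructions are mutually inverse.

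*Spectral data.* The description of tails gives
$$\tilde F^\pm=\pm DF^\pm/(\kappa+\kappa_N).\tag{5.3}$$
Together with $W(Dg,Dh)=(\kappa_N^2-\kappa^2)W(g,h)$ and $Df_N=0$, this yields (5.2). $\square$

The transmission coefficient $T(k)$ is the boundary value at $\kappa=ik$ of the meromorphic continuation of $2\kappa/W(F^-,F^+)$. By (5.2),
$$|T(k)|=1/|a(ik)|.\tag{5.4}$$
This function is even, and $\ln|T|$ is integrable against $dk/(1+k^2)$ by (4.9). Thus every quantity in (1.3) and (1.4) is determined by the initial operator $L$.

### 5.2. Global well-posedness

**Theorem 4.** Every initial datum in $X$ generates a unique global solution of (1.2), which depends continuously on the datum. In the coordinates of Theorem 3 the flow is
$$(\phi_0,\kappa_j,\gamma_j)\longmapsto\Big(\phi(t),\ \kappa_j,\ \gamma_j-\frac t{2\kappa_j}\Big),\tag{5.5}$$
where $\phi$ solves (3.1).

*Proof.* By Proposition 3 and Theorem 3, (5.5) is a continuous flow on $X_N$. We show by induction on $N$ that its curves are solutions with Lax solutions $\Psi^\pm=e^{\mp t/(2\kappa)}F^\pm$, and that there are no other solutions. For $N=0$ this follows from sections 3 and 4.1.

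Along (5.5), the function (5.1) at the last step equals $e^{\gamma_N}\Psi^++e^{-\gamma_N}\Psi^-$ with constant $\gamma_N$. It is therefore a Lax solution. Proposition 1 and (5.3) give the existence part.

For uniqueness, let $(\tilde u,\tilde v)$ be any solution in $X_N$. Its normalized ground state $\tilde f$ and $\lambda=\kappa_N^2$ are $C^1$ in $t$. Put
$$\eta=\tilde f_t+\frac1{2\lambda}\tilde uW(\tilde u,\tilde f)\in H^1.$$
Differentiating (2.1) in $t$ and using (2.3), we find
$$(\partial_x^2+\tilde v-\lambda)\eta=\lambda_t\tilde f.$$
Pairing with $\tilde f$ gives $\lambda_t=0$, and then $\eta$ is a multiple of $\tilde f$. After multiplication by a positive function of $t$, $\tilde f$ is thus a Lax solution.

Apply Proposition 1 to $\tilde f$. Up to the sign of $u$, this removes the last kink. The resulting curve $(u,v)$ is continuous in $X_{N-1}$ by Theorem 3, so it is a solution, and $1/\tilde f$ is a Lax solution for it.

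By induction, $(u,v)$ evolves by (5.5). Writing $1/\tilde f=c_+(t)\Psi^++c_-(t)\Psi^-$ and using (2.2) shows that $c_\pm$ are constant. Hence $(\tilde u,\tilde v)$ evolves by (5.5) as well. $\square$

### 5.3. A determinant formula for all solutions

Let $\rho\in\mathbb R^{2N}$ be the vector with entries $\rho_\pm(\kappa_j)$, and put
$$\Theta_j=\kappa_jx-\frac t{2\kappa_j}+\gamma_j+\frac12(A_+-A_-)(\kappa_j),\qquad B=\frac12\sum_j(A_++A_-)(\kappa_j).$$
For $\varepsilon\in\{\pm1\}^N$ define
$$d_\varepsilon(\rho)=\prod_j\varepsilon_j^{\,j-1}\cdot\det\Big[(\varepsilon_j\kappa_j)^i\exp\big(-(-1)^i\rho_{\varepsilon_j}(\kappa_j)\big)\Big]_{0\le i<N,\ 1\le j\le N}.$$
At $\rho=0$ this is a Vandermonde determinant:
$$d_\varepsilon(0)=\prod_{l<j}(\kappa_j-\varepsilon_l\varepsilon_j\kappa_l)>0.\tag{5.6}$$

**Proposition 7.** The solution with initial coordinates $(\phi_0,\boldsymbol\kappa,\boldsymbol\gamma)$ is
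$$u=e^\phi\,\frac{\sum_\varepsilon\varepsilon_1\cdots\varepsilon_N\,d_\varepsilon(-\rho)e^{\varepsilon\cdot\Theta}}{\sum_\varepsilon d_\varepsilon(\rho)e^{\varepsilon\cdot\Theta}},\qquad v=-\phi_{xx}-\phi_x^2+2\partial_x^2\Big(B+\ln\sum_\varepsilon d_\varepsilon(\rho)e^{\varepsilon\cdot\Theta}\Big),\tag{5.7}$$
and the denominator is positive.

*Proof.* This is Crum's argument, with $g_x-\phi_xg$ in place of $g_x$. Let $D_j$ be the operator of the $j$-th transformation. By (5.3), $f_j$ is a positive constant multiple of $D_{j-1}\cdots D_1g_j$, where
$$g_j=e^{\gamma_j}\psi^+(\kappa_j)+(-1)^{j-1}e^{-\gamma_j}\psi^-(\kappa_j).$$
For a solution $g$ of the background equation (2.1), put
$$e_{2m}(g)=\lambda^mg,\qquad e_{2m+1}(g)=\lambda^m(g_x-\phi_xg).$$
These functions lie in $H^1_{\rm loc}$ and satisfy $\partial_xe_i=e_{i+1}+(-1)^i\phi_xe_i$.

Let $\Delta(g_1,\dots,g_n)=\det[e_i(g_j)]_{0\le i<n}$. We claim that $\Delta(g_1,\dots,g_n)>0$ and
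$$D_n\cdots D_1g=\frac{\Delta(g_1,\dots,g_n,g)}{\Delta(g_1,\dots,g_n)}.$$
Suppose this holds for $n$. Taking $g=g_{n+1}$ shows that the next determinant is positive. Applying $D_{n+1}$ gives $e_{n+1}(g)+\sum_{i\le n}c_ie_i(g)$, with coefficients independent of $g$. This expression vanishes for $g=g_1,\dots,g_{n+1}$, so Cramer's rule completes the induction.

Write $\Delta=\Delta(g_1,\dots,g_N)$. The claim gives $v=-\phi_{xx}-\phi_x^2+2(\ln\Delta)_{xx}$. For $g=e^\phi$ all $e_i$ with $i\ge1$ vanish. Hence $u=e^\phi\Delta^*/\Delta$, where $\Delta^*$ is obtained from $\Delta$ by interchanging $\psi$ and $\chi$.

Inserting (4.5) and expanding both determinants by columns gives (5.7). $\square$

## 6. Kink waves and their interaction with radiation

### 6.1. The regular $N$-kink solutions

Define
$$\pi_\varepsilon=\frac{d_\varepsilon(0)e^{\varepsilon\cdot\Theta}}{\sum_{\varepsilon'}d_{\varepsilon'}(0)e^{\varepsilon'\cdot\Theta}},\qquad U=\sum_\varepsilon\varepsilon_1\cdots\varepsilon_N\pi_\varepsilon,\qquad M=\sum_\varepsilon(\varepsilon\cdot\boldsymbol\kappa)\pi_\varepsilon,\qquad U'=\sum_j\kappa_j\frac{\partial U}{\partial\Theta_j}.$$
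For $\phi=0$, formula (5.7) gives the regular $N$-kink solution
$$u^0=U(\Theta^0),\qquad v^0=2\partial_xM(\Theta^0),\qquad\Theta_j^0=\kappa_jx-\frac t{2\kappa_j}+\gamma_j.\tag{6.1}$$

For a general solution, (4.6) and (4.8) give
$$|\Theta_j-\Theta_j^0|\le\tfrac12\ln a(\kappa_j),\qquad\partial_x\Theta_j=\kappa_j+O(|\rho|^2),\qquad B_x=O(|\rho|^2).\tag{6.2}$$
When $|\rho|$ is small, (5.6) shows that every $d_\varepsilon(\pm\rho)$ lies between two positive constants. The quotient and the logarithm in (5.7) then have bounded derivatives of every positive order in $(\rho,\Theta)$, uniformly for $\Theta\in\mathbb R^N$.

Put $E=|\phi|+|\phi_x|+|\rho|+|\rho_x|$. Whenever $\|\phi\|_{L^\infty}+\|\rho\|_{L^\infty}$ is small, we obtain
$$u=U(\Theta)+O(E),\qquad u_x=U'(\Theta)+O(E),\qquad v=2\partial_x\big[M(\Theta)+O(E)\big]-\phi_x^2.\tag{6.3}$$

### 6.2. Kink resolution

**Theorem 5.** Let $(u,v)$ be the solution of (1.2) with arbitrary initial data in $X_N$. With $\Lambda_j$ given by (1.4), put
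$$\xi_j^\pm=\kappa_jx-\frac t{2\kappa_j}+\gamma_j\pm\Lambda_j.$$
Then, as $t\to\pm\infty$,
$$\Big\|u-\prod_{j=1}^N\tanh\xi_j^\pm\Big\|_{1,\rm ul}+\Big\|v-\sum_{j=1}^N2\kappa_j^2\operatorname{sech}^2\xi_j^\pm\Big\|_{-1,\rm ul}\longrightarrow0.$$

*Proof.* We first let $t\to+\infty$. By Theorem 2, (6.3) holds for large $t$ and $\|E\|_{0,\rm ul}\to0$. Also $\phi_x^2\to0$ in the uniformly local $L^1$ norm, which controls $\|\cdot\|_{-1,\rm ul}$. It therefore suffices to prove that
$$U(\Theta)-\prod_j\tanh\xi_j^+,\qquad U'(\Theta)-\partial_x\prod_j\tanh\xi_j^+,\qquad M(\Theta)-\sum_j\kappa_j\tanh\xi_j^+\tag{6.4}$$
tend to zero uniformly in $x$.

Take any sequence $(x_n,t_n)$ with $t_n\to+\infty$. Passing to a subsequence, we may assume that each $\Theta_j^0$ has a limit in $[-\infty,\infty]$. Since
$$\frac{\Theta_l^0}{\kappa_l}-\frac{\Theta_j^0}{\kappa_j}=\frac t2\Big(\frac1{\kappa_j^2}-\frac1{\kappa_l^2}\Big)+O(1),$$
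at most one of these limits is finite. By (6.2), $\Theta_j-\Theta_j^0$ is bounded.

If no limit is finite, a single weight $\pi_\varepsilon$ tends to $1$, with $\varepsilon_j$ the sign of the $j$-th limit. The three expressions (6.4) then tend to zero.

Suppose the $j$-th limit is finite. Then $\Theta_l\to\operatorname{sgn}(l-j)\,\infty$ for $l\ne j$. Only the two weights with $\varepsilon_l=\operatorname{sgn}(l-j)$ for all $l\ne j$ survive. By (5.6), the ratio of the one with $\varepsilon_j=1$ to the one with $\varepsilon_j=-1$ is $e^{2(\Theta_j+\delta_j)}$, where
$$\delta_j=\frac12\sum_{l\ne j}\operatorname{sgn}(l-j)\ln\Big|\frac{\kappa_l-\kappa_j}{\kappa_l+\kappa_j}\Big|.$$
Therefore, up to $o(1)$,
$$U=(-1)^{j-1}\tanh(\Theta_j+\delta_j),\qquad U'=(-1)^{j-1}\kappa_j\operatorname{sech}^2(\Theta_j+\delta_j),$$
$$M=\sum_{l\ne j}\operatorname{sgn}(l-j)\kappa_l+\kappa_j\tanh(\Theta_j+\delta_j).$$
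In this case $x_n/t_n\to c=1/(2\kappa_j^2)$, so $k_c=\kappa_j$. Theorem 1 and (5.4) give
$$\Theta_j-\Theta_j^0\to-\frac{\kappa_j}\pi\int_0^\infty\operatorname{sgn}(k-\kappa_j)\frac{\ln|T(k)|}{k^2+\kappa_j^2}\,dk=\Lambda_j-\delta_j.$$
Thus $\Theta_j+\delta_j-\xi_j^+\to0$, and the expressions (6.4) again tend to zero.

For $t\to-\infty$, the limits of $\Theta_l$ with $l\ne j$ and the limit in Theorem 1 all change sign. This replaces $\Lambda_j$ by $-\Lambda_j$. $\square$

**Remark 1.** The function $u$ has exactly $N$ zeros at all times. Theorem 5 therefore locates them at
$$x=\frac t{2\kappa_j^2}-\frac{\gamma_j\pm\Lambda_j}{\kappa_j}+o(1),\qquad t\to\pm\infty.$$
The total displacement of the $j$-th kink is $-2\Lambda_j/\kappa_j$. For $N=2$ and $|T|=1$, (1.4) reproduces the shifts in [20, (5.9)–(5.12)]. The two-kink solution used there has a pole, which the alternating signs in $g_j$ remove.

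### 6.3. Stability

**Theorem 6.** For each $\boldsymbol\kappa$ there are constants $\eta_0,C>0$, locally uniform in $\boldsymbol\kappa$, with the following property. Let a solution have initial coordinates $(\phi_0,\boldsymbol\kappa,\boldsymbol\gamma)$ with $\|\phi_0\|_{H^1}\le\eta_0$, and let $(u^0,v^0)$ be the $N$-kink solution (6.1) with the same $\boldsymbol\kappa,\boldsymbol\gamma$. Then
$$\sup_{t\in\mathbb R}\big(\|u-u^0\|_{H^1}+\|v-v^0\|_{H^{-1}}\big)\le C\|\phi_0\|_{H^1}.$$
Consequently, data sufficiently close in $X$ to those of an $N$-kink solution remain close for all time to a single $N$-kink solution with nearby parameters. They resolve into $N$ kinks whose speeds and phases are close to the unperturbed ones.

*Proof.* Put $\eta=\|\phi_0\|_{H^1}$. By the conservation of (3.2) and by (4.7), $\|\phi\|_{H^1}+\|\rho\|_{H^1}\le C\eta$ for all $t$. Hence (6.3) holds with $\|E\|_{L^2}\le C\eta$. Also $\|\phi_x^2\|_{H^{-1}}\le C\eta^2$, and $|\Theta-\Theta^0|\le C\eta^2$ by (4.8).

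The weights with $\varepsilon_l=-\operatorname{sgn}\Theta_l$ have total mass $O(e^{-2|\Theta_l|})$. Therefore
$$\frac{\partial\pi_\varepsilon}{\partial\Theta_l}=\pi_\varepsilon\Big(\varepsilon_l-\sum_{\varepsilon'}\varepsilon_l'\pi_{\varepsilon'}\Big)=O(e^{-2|\Theta_l|}).$$
The functions $U$, $U'$ and $M$ are polynomials in the weights. Replacing $\Theta$ by $\Theta^0$ thus changes each of them by at most $C\eta^2\sum_le^{-2|\Theta_l^0|}$, which is $O(\eta^2)$ in $L^2$. Together with (6.3), this proves the estimate.

For the last assertions, $X_N$ is open and the coordinates of Theorem 3 are continuous. So nearby data have small $\phi_0$ and nearby $\boldsymbol\kappa,\boldsymbol\gamma$. The integral term in (1.4) is at most $\frac12\ln a(\kappa_j)=O(\eta^2)$ in modulus, and Theorem 5 applies. $\square$

**Remark 2.** The uniformly local norm in Theorem 5 cannot in general be replaced by the norm of $H^1(\mathbb R)$. Already for $N=0$, the quantity $\|\phi_x\|_{L^2}$ is conserved. We claim no rate of convergence. Our results transfer to the solutions of (1.1) with $w=u^2$. They do not cover the bell solitons with $u\to0$ or the quasi-periodic waves of [20], which satisfy different boundary conditions.
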